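# The test ideal of Vraciu's $\mathfrak a$-tight closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vraciu introduced an idempotent version of the Hara–Yoshida $\mathfrak a$-tight closure. She proved that the two operations have the same test ideal when $\mathfrak a$ is a homogeneous ideal primary to the irrelevant ideal of a graded Gorenstein ring of dimension at least two. We prove this equality for every Noetherian ring of prime characteristic, every ideal of grade at least two, and every real exponent. For reduced F-finite $S_2$ rings and ideals of positive height, the grade condition is also necessary when the exponent is at least one. We also compute Vraciu's test ideal for ideals of height one, and characterize the graded domains in which equality survives in depth one.

## 1. Introduction

Rings are Noetherian of prime characteristic $p$, and $q=p^e$. We write $R^\circ$ for the complement of the minimal primes of $R$, and $K$ for the total ring of fractions. A *graded ring* is an $\mathbb N$-graded ring finitely generated over a field $R_0=k$. The unit ideal has infinite height and grade.

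For an ideal $\mathfrak a$ and a real number $t>0$, put $\mathfrak a_q=\mathfrak a^{\lceil tq\rceil}$. The operations of Hara–Yoshida [HY] and of Vraciu [V] are defined by

$$
\begin{aligned}
x\in I^{*\mathfrak a^t}&\iff cx^q\mathfrak a_q\subseteq I^{[q]} &&\text{for some } c\in R^\circ\text{ and all } q\gg0,\\
x\in {}^{\mathfrak a^t}I^{*}&\iff cx^q\mathfrak a_q\subseteq \mathfrak a_qI^{[q]} &&\text{for some } c\in R^\circ\text{ and all } q\gg0.
\end{aligned}
$$

Their (finitistic) test ideals are

$$
\tau(\mathfrak a^t)=\bigcap_I\,(I:I^{*\mathfrak a^t})\ \subseteq\ T_{\mathfrak a^t}=\bigcap_I\,(I:{}^{\mathfrak a^t}I^{*}),
$$

where $I$ ranges over all ideals. For $\mathfrak a=R$, both are the classical test ideal $\tau(R)$.

The ideal $\tau(\mathfrak a^t)$ corresponds to the multiplier ideal [HY], but the operation defining it is not idempotent. Vraciu's operation is idempotent, so one wants to know when it has the same test ideal.

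### Previous results

**Theorem (Vraciu [V, Theorem 4.3]).** *Let $R$ be a graded Gorenstein ring of dimension at least two, and let $\mathfrak a$ be homogeneous and $R_+$-primary. Then $T_{\mathfrak a}=\tau(\mathfrak a)$.*

Vraciu also noted that equality can fail for principal ideals. To my knowledge her theorem has remained the best comparison, and it is the one quoted in the recent study of these operations by Goel, Maddox and Taylor [GMT].

### New results

**Theorem A.** *Let $R$ be any Noetherian ring of characteristic $p$, and let $\mathfrak a$ be an ideal of grade at least two. Then $T_{\mathfrak a^t}=\tau(\mathfrak a^t)$ for every real $t>0$.*

This removes the graded, Gorenstein and primary hypotheses, as well as the restriction $t=1$. The ring need not be reduced, excellent or F-finite, and it need not have a test element. There is a converse.

**Theorem B.** *Let $R$ be reduced, with module-finite normalization and with a test element; for example, let $R$ be reduced and F-finite. If $\operatorname{ht}\mathfrak a=1$ and $t\ge1$, then $\tau(\mathfrak a^t)\subsetneq T_{\mathfrak a^t}$. If $R$ also satisfies $S_2$, then for every $\mathfrak a$ of positive height and every $t\geq 1$,*
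$$T_{\mathfrak a^t}=\tau(\mathfrak a^t)\iff \operatorname{ht}\mathfrak a\ge2 .$$

The next theorem identifies $T_{\mathfrak a^t}$ in height one. Its second part treats the reduced F-finite rings in Vraciu's setting, with any homogeneous ideal of positive height.

**Theorem C.** *Let $t>0$.*

1. *Let $R$ be a normal domain and $\mathfrak a\neq0$. Let $D=\sum_{\operatorname{ht}P=1}v_P(\mathfrak a)P$ be the divisorial part of $\mathfrak a$. Then $T_{\mathfrak a^t}$ is the test ideal of the operation defined by*
$$cx^q\mathfrak a_q\subseteq R(-\lceil tq\rceil D)\,I^{[q]}.$$
*If $rD$ is Cartier for an integer $r\geq1$, then $T_{\mathfrak a^t}=\tau(\mathfrak b^{t/r})$, where $\mathfrak b=\mathfrak a^rR(rD)$.*

2. *Let $R$ be a reduced F-finite graded Gorenstein ring, and let $\mathfrak a$ be homogeneous of positive height. Let $\mathfrak b_n=\mathfrak a^n(R:_K\mathfrak a^n)$ be the trace ideal of $\mathfrak a^n$. Then $T_{\mathfrak a^t}=\tau(\mathfrak b_n^{t/n})$ for all sufficiently divisible $n$.*

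For instance, in a UFD one has $T_{\mathfrak a^t}=\tau((f^{-1}\mathfrak a)^t)$, where $f$ is the greatest common divisor of $\mathfrak a$.

Without $S_2$, an ideal can have height at least two and grade one. For graded domains we obtain an exact criterion.

**Theorem D.** *Let $R$ be an F-finite graded domain, and let $\mathfrak z\subseteq R_+$ be a homogeneous ideal of height at least two. Put $S=\bigcup_n(R:_K\mathfrak z^n)$. The following are equivalent.*

1. *$T_{\mathfrak a^t}=\tau(\mathfrak a^t)$ for all $t>0$ and all homogeneous $\mathfrak a$ with $\sqrt{\mathfrak a}=\sqrt{\mathfrak z}$.*
2. *$\tau(S)\subseteq R$.*

Both outcomes occur in depth one (§7). Hence grade cannot be replaced by height in Theorem A, and grade two is not necessary for equality in rings that fail $S_2$.

## 2. Preliminaries

We use two standard results.

**(F1)** (Hochster [Ho].) Suppose a local ring has depth at least two, or is reduced and excellent. Then every power of its maximal ideal contains an irreducible ideal primary to the maximal ideal.

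We use (F1) as follows. Let $\mathfrak m$ be a maximal ideal of $R$ such that $R_{\mathfrak m}$ satisfies one of these hypotheses, and let $E=E_R(R/\mathfrak m)$. Then *every finitely generated submodule of $E$ embeds in $R/J$ for some ideal $J$*. Indeed, the submodule is killed by some irreducible $\mathfrak m$-primary $J$, and $\operatorname{Ann}_EJ\cong R/J$.

**(F2)** (Hochster–Huneke [HH1, Theorem 3.4].) If $R$ is reduced and F-finite, $c\in R^\circ$, and $R_c$ is regular, then some power of $c$ is a test element.

The singular locus of a graded ring is defined by a homogeneous ideal. So reduced F-finite graded rings have homogeneous test elements.

For an ideal $L$, let $\mathcal C_q(L)=\operatorname{Hom}_R(F^e_*L,R)$. We view its elements as additive maps $\phi:L\to R$ with $\phi(r^q\ell)=r\phi(\ell)$, called *$q^{-1}$-linear*. They satisfy $\phi(I^{[q]}L)\subseteq I$. The following observation is standard (cf. [HT]).

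**Lemma 2.1.** *If $c$ is a test element, $\mathfrak b$ is an ideal, $s>0$ and $\psi\in\mathcal C_q(R)$, then $\psi(c\,\mathfrak b^{\lceil sq\rceil})\subseteq\tau(\mathfrak b^s)$.*

*Proof.* Let $x\in I^{*\mathfrak b^s}$ and $b\in\mathfrak b^{\lceil sq\rceil}$. For every power $q'$ of $p$ we have $b^{q'}\in \mathfrak b^{\lceil sqq'\rceil}$. Hence $bx^q\in(I^{[q]})^*$, and so $cbx^q\in I^{[q]}$. Applying $\psi$ gives $\psi(cb)x\in I$. ∎

## 3. Ideals of grade two

The main tool is the following lemma, which holds in any characteristic.

**Lemma 3.1.** *Let $\mathfrak g$ be an ideal of grade at least two in a Noetherian ring $R$. Let $I$ be an ideal and $y\in R\setminus I$. Then there are an element $w\in R$ and an ideal $J$ such that*
$$wI\subseteq\mathfrak gJ\qquad\text{and}\qquad wy\notin J.$$

*Proof.* Choose a maximal ideal $\mathfrak m\supseteq(I:y)$.

Suppose first that $\mathfrak g\not\subseteq\mathfrak m$. By Krull's intersection theorem in $R_{\mathfrak m}$, we have $y\notin J:=I+\mathfrak m^l$ for some $l$. This ideal is $\mathfrak m$-primary, so any $w\in\mathfrak g\setminus\mathfrak m$ works.

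Now suppose $\mathfrak g\subseteq\mathfrak m$, so that $\operatorname{depth}R_{\mathfrak m}\ge2$. Choose a regular sequence $u,v\in\mathfrak g$, and write $I=(f_1,\dots,f_n)$. Let $G$ be free with basis $\varepsilon_0,\dots,\varepsilon_n$. Let $N\subseteq G$ be generated by
$$g_i=f_i\varepsilon_0+v\varepsilon_i,\qquad h_i=u\varepsilon_i\qquad(1\le i\le n),$$
and put $\zeta=u\varepsilon_0$. Since $f_i\zeta=ug_i-vh_i$, we have
$$I\zeta\subseteq\mathfrak gN. \tag{3.1}$$

We claim that $(N:_R\zeta)=I$. Suppose $r\zeta=\sum_i(a_ig_i+b_ih_i)$. The coefficient of $\varepsilon_i$ gives $a_iv+b_iu=0$, so $a_i=uc_i$ for some $c_i\in R$. The coefficient of $\varepsilon_0$ then gives $ru=u\sum c_if_i$. Hence $r\in I$, which proves the claim.

The class of $y\zeta$ in $G/N$ therefore has annihilator $(I:y)\subseteq\mathfrak m$. The cyclic module it generates maps onto $R/\mathfrak m$. By injectivity, there is a map $G/N\to E_R(R/\mathfrak m)$ that does not kill $y\zeta$. By (F1), the image of this map embeds in some $R/J$.

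Lift the resulting map $G\to R/J$ to a linear map $\lambda:G\to R$. Then $\lambda(N)\subseteq J$ and $y\lambda(\zeta)\notin J$. Put $w=\lambda(\zeta)$. Applying $\lambda$ to (3.1) gives $wI\subseteq \mathfrak gJ$. ∎

We deduce a statement that covers every ideal $\mathfrak a$ containing a nonzerodivisor. Let $W$ be the complement of the union of the primes $P\supseteq\mathfrak a$ with $\operatorname{depth}R_P=1$. Put
$$\mathfrak a^{\langle n\rangle}=\{y\in R: sy\in\mathfrak a^n\text{ for some }s\in W\}.$$
Say that $x\in I^\sharp$ if, for some $c\in R^\circ$ and all $q\gg0$,
$$cx^q\mathfrak a_q\subseteq\mathfrak a^{\langle\lceil tq\rceil\rangle}I^{[q]}.$$

**Theorem 3.2.** *If $\mathfrak a$ contains a nonzerodivisor, then $T_{\mathfrak a^t}=\bigcap_I(I:I^\sharp)$.*

*Proof.* Since ${}^{\mathfrak a^t}I^*\subseteq I^\sharp$, the right side is contained in the left.

For the other inclusion, note that the $W$-torsion of the Noetherian ring $\operatorname{gr}_{\mathfrak a}R$ is a finitely generated ideal. So it is killed by a single $s\in W$. If $y\in\mathfrak a^{\langle n\rangle}\cap\mathfrak a^i$ with $i<n$, then the class of $y$ in $\mathfrak a^i/\mathfrak a^{i+1}$ is $W$-torsion. Hence $sy\in\mathfrak a^{\langle n\rangle}\cap\mathfrak a^{i+1}$. Iterating gives
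$$s^n\mathfrak a^{\langle n\rangle}\subseteq\mathfrak a^n.$$

Put $m=\lceil t\rceil$ and $\mathfrak g=\mathfrak a^m+(s^m)$. A prime $P\supseteq\mathfrak g$ contains $\mathfrak a$ and meets $W$, so $\operatorname{depth}R_P\ge2$. Thus $\mathfrak g$ has grade at least two. Since $mq\ge\lceil tq\rceil$, we have
$$\mathfrak g^{[q]}\,\mathfrak a^{\langle\lceil tq\rceil\rangle}\subseteq\mathfrak a_q\qquad\text{for all }q. \tag{3.2}$$

Let $\theta\in T_{\mathfrak a^t}$, and let $x\in I^\sharp$ with multiplier $c$. Suppose $\theta x\notin I$. Lemma 3.1 gives $w$ and $J$ with $wI\subseteq\mathfrak gJ$ and $w\theta x\notin J$. By (3.2), for $q\gg0$,
$$
c(wx)^q\mathfrak a_q\subseteq\mathfrak a^{\langle\lceil tq\rceil\rangle}(wI)^{[q]}\subseteq\mathfrak a^{\langle\lceil tq\rceil\rangle}\mathfrak g^{[q]}J^{[q]}\subseteq\mathfrak a_qJ^{[q]}.
$$
So $wx\in{}^{\mathfrak a^t}J^*$. Hence $\theta wx\in J$, a contradiction. ∎

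**Proof of Theorem A.** If $\mathfrak a$ has grade at least two, no prime containing it has depth one. Then $W=R$ contains $0$, so $\mathfrak a^{\langle n\rangle}=R$ and $I^\sharp=I^{*\mathfrak a^t}$. Apply Theorem 3.2. ∎

The argument treats each $q$ separately. It therefore also applies if both operations are defined using all $q$ in place of all $q\gg0$.

**Proof of Theorem C(1).** In a normal domain, the primes of depth one are those of height one. So $\mathfrak a^{\langle n\rangle}=R(-nD)$, and the first assertion is Theorem 3.2.

Suppose $rD$ is Cartier. Then $\mathfrak a^r=\mathfrak b\,R(-rD)$. The ideal $\mathfrak b$ lies in no prime of height one, so it has grade at least two.

Put $m=\lceil tq/r\rceil$, so that $\lceil tq\rceil\le rm\le\lceil tq\rceil+r$. For a fixed $0\ne u\in\mathfrak a$,
$$
cx^q\mathfrak a_q\subseteq\mathfrak a_qI^{[q]}
\ \Longrightarrow\ cx^q\mathfrak a^{rm}\subseteq\mathfrak a^{rm}I^{[q]}
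\ \Longrightarrow\ cu^rx^q\mathfrak a_q\subseteq\mathfrak a_qI^{[q]}.
$$
Since $R(-rD)$ is invertible, the middle condition is equivalent to $cx^q\mathfrak b^m\subseteq\mathfrak b^mI^{[q]}$. Thus ${}^{\mathfrak a^t}I^*={}^{\mathfrak b^{t/r}}I^*$ for all $I$. Now apply Theorem A to $\mathfrak b$. ∎

## 4. Proof of Theorem B

Let $\overline R\subseteq K$ be the normalization. Since $\operatorname{ht}\mathfrak a=1$, we can choose $u\in\mathfrak a\cap R^\circ$ and a prime $P\supseteq\mathfrak a$ of height one.

Let $Q$ be a prime of $\overline R$ over $P$. It has height at most one and contains the nonzerodivisor $u$, so it is minimal over $u\overline R$. Hence $Q=(u\overline R:_{\overline R}y)$ for some $y\in \overline R$. The element $\gamma=y/u$ satisfies
$$\gamma\notin\overline R,\qquad\gamma\mathfrak a\subseteq\overline R.$$

Write $\gamma=g/h$ with $g\in R$ and $h\in R^\circ$. Choose $b\in R^\circ$ with $b\overline R\subseteq R$. Since $t\ge1$, we have $\gamma^q\mathfrak a_q\subseteq(\gamma\mathfrak a)^q\subseteq\overline R$. Therefore $bg^q\mathfrak a_q\subseteq h^qR$.

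Let $x\in{}^{\mathfrak a^t}I^*$ with multiplier $c$. For $q\gg0$,
$$bc(gx)^q\mathfrak a_q\subseteq bg^q\mathfrak a_qI^{[q]}\subseteq(hI)^{[q]}.$$
Thus $gx\in(hI)^{*\mathfrak a^t}$. For $\theta\in\tau(\mathfrak a^t)$ we get $\theta gx\in hI$, that is, $\gamma\theta x\in I$. The case $I=R$, $x=1$ shows that $\gamma\theta\in R$. We conclude that
$$\gamma\,\tau(\mathfrak a^t)\subseteq T_{\mathfrak a^t}.$$

If $c_0$ is a test element, then $\tau(\mathfrak a^t)$ contains the nonzerodivisor $c_0u^{\lceil t\rceil}$, because $u^{\lceil t\rceil}I^{*\mathfrak a^t}\subseteq I^*$. If we had $T_{\mathfrak a^t}=\tau(\mathfrak a^t)$, the determinant trick would make $\gamma$ integral over $R$. This is a contradiction.

In an $S_2$ ring, an ideal of height at least two has grade at least two. So the last assertion follows from Theorem A. ∎

The bound $t\ge1$ is sharp. For $\mathfrak a=(x)\subset \mathbb F_p[x]$ and $t<1$, both test ideals are the unit ideal.

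## 5. A formula in graded rings

The following formula is modelled on Hara and Takagi's formula for the big test ideal [HT, Lemma 2.1]. Step 1 of the proof follows an argument in [V, §3]. Step 3 adapts the degree argument of Lyubeznik and Smith [LS].

**Proposition 5.1.** *Let $R$ be a reduced F-finite graded ring. Let $\mathfrak a$ be an ideal of positive height with homogeneous generators $a_1,\dots,a_\mu$. Choose a homogeneous test element $c_0$ and a homogeneous $f\in\mathfrak a^\mu\cap R^\circ$, and put $c=c_0f$. Then*
$$T_{\mathfrak a^t}=\sum_q\ \sum_{\phi\in\mathcal C_q(\mathfrak a_q)}\phi(c\,\mathfrak a_q).$$

*Proof.* Call the right side $H$.

**Step 1: $H\subseteq T_{\mathfrak a^t}$.** Let $x\in{}^{\mathfrak a^t}I^*$ with multiplier $d$. Fix $q$, and put $n=\lceil tq\rceil$. By the pigeonhole principle, $\mathfrak a^{(n+\mu)q'}\subseteq(\mathfrak a^n)^{[q']}$ for every power $q'$ of $p$.

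Multiply the defining inclusion for $qq'$ by a suitable power of $\mathfrak a$. For $q'\gg0$ this gives
$$dx^{qq'}\mathfrak a^{(n+\mu)q'}\subseteq\mathfrak a^{(n+\mu)q'}I^{[qq']}\subseteq(\mathfrak a^nI^{[q]})^{[q']}.$$
So for $a\in\mathfrak a_q$ we have $fax^q\in(\mathfrak a_qI^{[q]})^*$, and hence $cax^q\in\mathfrak a_qI^{[q]}$. Applying $\phi\in\mathcal C_q(\mathfrak a_q)$ gives $\phi(ca)x\in I$.

**Step 2: a uniform degree bound.** Let $L_q=F^e_*\mathfrak a_q$. Grade it by $\frac1q\mathbb Z$, giving degree $j/q$ to the elements of $\mathfrak a_q\cap R_j$. We claim that there is an integer $C\geq0$, independent of $q$, such that $L_q$ has a finite graded free presentation
$$G_1\to G_0\to L_q\to0 \tag{5.1}$$
over $R$ in which all basis elements have degree at most $C$.

Write $R$ as a graded quotient of $A=k[Y_1,\dots,Y_r]$, with $\deg Y_i>0$. The Rees algebra $\bigoplus_n\mathfrak a^n$ has a finite bigraded free presentation over $A[Z_1,\dots,Z_\mu]$, where $Y_i$ has bidegree $(\deg Y_i,0)$ and $Z_j$ has bidegree $(\deg a_j,1)$. Take the part of second degree $n\geq1$. This is a finite free presentation of $\mathfrak a^n$ over $A$, with basis degrees at most $C_1n$ for a constant $C_1$.

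The $A$-module $F^e_*A$ is finite free, with basis degrees at most $\sum\deg Y_i$. Apply $F^e_*$ to the presentation of $\mathfrak a^{\lceil tq\rceil}$, and then apply $-\otimes_AR$. This gives (5.1) for any $C\ge C_1(t+1)+\sum\deg Y_i$.

**Step 3: $T_{\mathfrak a^t}\subseteq H$.** Each $\operatorname{Hom}_R(L_q,R)$ is generated by homogeneous maps, so $H$ is homogeneous. Let
$$E=\bigoplus_{j\ge0}\operatorname{Hom}_k(R_j,k),$$
with the $j$-th summand in degree $-j$. This is the injective hull of $R/R_+$. The submodule $\operatorname{Ann}_EH$ is the graded dual of $R/H$, so its annihilator is $H$. It therefore suffices to show that $T_{\mathfrak a^t}\eta=0$ for every homogeneous $\eta\in\operatorname{Ann}_EH$.

Let $\deg\eta=-\delta$, and put $M=E_{\ge-\delta-C}$. This is a submodule of finite length containing $\eta$, and it does not depend on $q$.

Fix $q$ and a homogeneous $a\in\mathfrak a_q$. Since $E$ is injective and $L_q$ is finitely presented, the map
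$$E\otimes_R L_q\to\operatorname{Hom}_R(\operatorname{Hom}_R(L_q,R),E),\qquad\xi\otimes\ell\mapsto(\phi\mapsto\phi(\ell)\xi),$$
is an isomorphism. As $H\eta=0$, it follows that $\eta\otimes ca=0$ in $E\otimes L_q$.

By Step 2, the maps $M\otimes G_i\to E\otimes G_i$ for $i=0,1$ are bijective in all degrees $\ge-\delta$. Taking cokernels, the same holds for $M\otimes L_q\to E\otimes L_q$. The element $\eta\otimes ca$ has degree at least $-\delta$, so it already vanishes in $M\otimes L_q$.

By (F1), embed $M$ in some $R/J$, and let $x+J$ be the image of $\eta$. Vanishing in $R/J\otimes L_q$ means that $cax^q\in\mathfrak a_qJ^{[q]}$. This holds for all $q$ and all homogeneous $a\in\mathfrak a_q$, so $x\in{}^{\mathfrak a^t}J^*$. Therefore $T_{\mathfrak a^t}x\subseteq J$, and $T_{\mathfrak a^t}\eta=0$. ∎

Taking $\mathfrak a=R$ and $f=1$ recovers a known consequence of [LS] and [HT]. For every homogeneous test element $c_0$,
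$$\tau(R)=\sum_q\sum_{\phi\in\mathcal C_q(R)}\phi(c_0R). \tag{5.2}$$

For rings without a grading, this special case is the conjectured equality of the finitistic and big test ideals. We do not claim Proposition 5.1, Theorem C(2) or Theorem D for such rings.

## 6. Proof of Theorem C(2)

A related connection, between test ideals of module closures and trace ideals, appears in [PR]. Put $\tau_n=\tau(\mathfrak b_n^{t/n})$.

**Step 1: $\tau_n\subseteq T_{\mathfrak a^t}$.** Let $x\in{}^{\mathfrak a^t}I^*$ with multiplier $d$. For $q\gg0$ put $m=\lceil tq/n\rceil$. Since $nm\ge\lceil tq\rceil$, we have $dx^q\mathfrak a^{nm}\subseteq\mathfrak a^{nm}I^{[q]}$. Multiplying by $(R:_K\mathfrak a^n)^m$ gives
$$dx^q\mathfrak b_n^m\subseteq\mathfrak b_n^mI^{[q]}\subseteq I^{[q]}.$$
So $x\in I^{*\mathfrak b_n^{t/n}}$, and $\tau_nx\subseteq I$.

**Step 2: $T_{\mathfrak a^t}\subseteq\sum_n\tau_n$.** Take $c$ as in Proposition 5.1. Fix $q$, put $n=\lceil tq\rceil$, and let $\phi\in\mathcal C_q(\mathfrak a^n)$.

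Since $\omega_R\cong R$, duality for the finite Frobenius map shows that $\mathcal C_q(R)$ is free of rank one over $F^e_*R$. Let $\Phi$ be a generator. For each $a\in\mathfrak a^n$ there is then a unique $\psi(a)\in R$ such that
$$\phi(ra)=\Phi(r\psi(a))\qquad\text{for all } r\in R.$$
By uniqueness, $\psi:\mathfrak a^n\to R$ is $R$-linear, so its image lies in $\mathfrak b_n$. Thus $\phi(c\,\mathfrak a^n)\subseteq\Phi(c\,\mathfrak b_n)$.

Since $\lceil(t/n)q\rceil=1$, Lemma 2.1 gives $\Phi(c\,\mathfrak b_n)\subseteq\tau_n$. Proposition 5.1 completes this step.

**Step 3: $\tau_n\subseteq\tau_{nl}$ for all $l\ge1$.** We have
$$\mathfrak b_n^l\subseteq\mathfrak b_{nl}\qquad\text{and}\qquad l\lceil tq/(nl)\rceil\le\lceil tq/n\rceil+l.$$
Fix $b\in\mathfrak b_n\cap R^\circ$. Then $b^l\mathfrak b_n^{\lceil tq/n\rceil}\subseteq\mathfrak b_{nl}^{\lceil tq/(nl)\rceil}$ for all $q$. Hence $I^{*\mathfrak b_{nl}^{t/(nl)}}\subseteq I^{*\mathfrak b_n^{t/n}}$ for all $I$, which proves this step.

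So $T_{\mathfrak a^t}$ is the directed union of the $\tau_n$. Since $R$ is Noetherian, it equals $\tau_n$ for all sufficiently divisible $n$. ∎

**Example 6.1.** Let $k$ be perfect, and let $R=k[x_iy_j:0\le i,j\le1]$ be the three-dimensional quadric cone. Let $\mathfrak a=(x_0y_0,x_0y_1)$, a prime of height one.

The module $(R:_K\mathfrak a^n)$ is generated by the elements $(x_1/x_0)^i$ with $0\le i\le n$. Hence $\mathfrak b_n=R_+^n$, and
$$T_{\mathfrak a^t}=\tau(R_+^t).$$
For $t\geq1$ this is $R_+^{\lfloor t\rfloor-1}$, by the computation at the end of [V, §4]. In contrast, Theorem C(1) shows that a $\mathbb Q$-Cartier divisorial ideal has $T_{\mathfrak a^t}=\tau(R)$ for all $t$.

## 7. Proof of Theorem D, and examples

Since $R$ is an affine domain, every height-one prime $Q$ of $\overline R$ contracts to a height-one prime of $R$. So $\mathfrak z\not\subseteq Q$, and $S\subseteq\overline R_Q$. It follows that $S\subseteq\overline R$.

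Thus $S$ is module-finite over $R$, and $S=(R:_K\mathfrak z^m)$ for some $m\geq1$. In particular, $S$ is an F-finite graded domain, and $S_0$ is a finite field extension of $k$. So (5.2) applies to $S$. Fix a homogeneous test element $c_1$ of $S$.

**(2) ⇒ (1).** Let $\mathfrak a$ be homogeneous with $\sqrt{\mathfrak a}=\sqrt{\mathfrak z}$, and choose $c_0$ and $f$ as in Proposition 5.1. Since $c_1\in\tau(S)\subseteq R$, the product $c_1c_0$ is also a homogeneous test element of $R$. By the proposition, it suffices to show that
$$\phi(c_1c_0f\,\mathfrak a_q)\subseteq\tau(\mathfrak a^t)\qquad\text{for all }\phi\in\mathcal C_q(\mathfrak a_q).$$

By localization, $\phi$ extends to a $q^{-1}$-linear map $K\to K$. This extension preserves $S$. Indeed, given $s\in S$, choose $j$ with $\mathfrak z^js\subseteq\mathfrak a_q$. Then $z\phi(s)=\phi(z^qs)\in R$ for all $z\in\mathfrak z^j$, so $\phi(s)\in S$.

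By (5.2) for $S$, we have $\phi(c_1S)\subseteq\tau(S)\subseteq R$. So $\psi(r)=\phi(c_1r)$ defines an element of $\mathcal C_q(R)$. Lemma 2.1 gives $\psi(c_0f\mathfrak a_q)\subseteq\tau(\mathfrak a^t)$, as required.

**(1) ⇒ (2).** Suppose $\tau(S)\not\subseteq R$. Choose a homogeneous $0\ne g\in\mathfrak z^m$. Apply (5.2) to $S$ with the test element $c_1g$. This gives a power $q_0$ of $p$ and a $q_0^{-1}$-linear map $\phi:S\to S$ with $\phi(c_1gS)\not\subseteq R$. After precomposing $\phi$ with multiplication by an element of $S$, we may assume
$$\theta:=\phi(c_1g)\notin R.$$
Then $g\theta\in R\setminus gR$. For degree reasons, $\bigcap_j(gR+\mathfrak z^j)=gR$. So we can choose $j\ge m$ with
$$g\theta\notin\mathfrak d:=gR+\mathfrak z^j.$$
Note that $\mathfrak dS\subseteq R$. Let $\mathfrak z^j$ be generated by $\nu$ elements, and put
$$\mathfrak a=gR+\mathfrak z^{j\nu q_0},\qquad t=1+1/q_0.$$
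Then $\mathfrak a$ is homogeneous and $\sqrt{\mathfrak a}=\sqrt{\mathfrak z}$. For $q\ge q_0$,
$$\mathfrak a_q=\mathfrak a^{q+q/q_0}\subseteq g^qR+(\mathfrak z^j)^{\nu q}\subseteq\mathfrak d^{[q]}. \tag{7.1}$$
Hence $1\in\mathfrak d^{*\mathfrak a^t}$, so $\tau(\mathfrak a^t)\subseteq\mathfrak d$. In particular $g\theta\notin\tau(\mathfrak a^t)$.

Now let $x\in{}^{\mathfrak a^t}I^*$ with multiplier $d$. By (7.1), for $q\gg0$,
$$d\,\bigl(g(gx)^{q_0}\bigr)^{q/q_0}=dg^{q+q/q_0}x^q\in\mathfrak a_qI^{[q]}\subseteq(\mathfrak dI)^{[q]}.$$
So $g(gx)^{q_0}$ lies in the tight closure of $(\mathfrak dIS)^{[q_0]}$ in $S$. Therefore
$$c_1g(gx)^{q_0}\in(\mathfrak dIS)^{[q_0]}.$$
Applying $\phi$ gives $\theta gx\in\mathfrak dIS\subseteq I$. Thus $g\theta\in T_{\mathfrak a^t}\setminus\tau(\mathfrak a^t)$, and (1) fails. ∎

In both examples below, $R=\mathbb F_p+S_{\ge2}$ for a two-dimensional normal standard graded domain $S$. So $R$ is a two-dimensional graded domain of depth one at $R_+$, and $S=\bigcup_n(R:_KR_+^n)$.

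**Example 7.1 (equality in grade one).** Let $p$ be odd, and let $S=\mathbb F_p[x,y,z]/(x^4+y^4+z^4)$. The tight closure Briançon–Skoda theorem [HH2, Theorem 5.4] gives
$$z^2\in\overline{(x,y)^2}\subseteq(x,y)^*.$$
Hence $\tau(S)\subseteq((x,y):z^2)=(x,y,z^2)$. By symmetry in the variables, $\tau(S)\subseteq S_{\ge2}\subseteq R$. Theorem D gives $T_{\mathfrak a^t}=\tau(\mathfrak a^t)$ for every $t>0$ and every homogeneous $R_+$-primary $\mathfrak a$, although these ideals have grade one.

**Example 7.2 (failure in height two).** Let $S=\mathbb F_p[x,y]$, so that $\tau(S)=S\not\subseteq R$. Here equality fails already for $\mathfrak a=R_+$ and $t=1$. We show that $x^2\in T_{\mathfrak a}\setminus\tau(\mathfrak a)$. Note that $\mathfrak a^q=S_{\ge2q}$.

Suppose $0\neq c\in R$ and $cz^q\mathfrak a^q\subseteq\mathfrak a^qI^{[q]}$ for $q\gg0$. Take such a $q>\deg c$, and a monomial $m$ occurring in $c$. Let $\pi:S\to S$ be the $q^{-1}$-linear map that sends $m$ to $1$ and kills the other monomials $x^iy^j$ with $0\leq i,j<q$.

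Then $\pi(c)\in\mathbb F_p^\times$. Also $\pi(\mathfrak a^q)\subseteq S_{\ge2}\subseteq R$, because $\deg m<q$. Applying $\pi$ to $cx^{2q}z^q\in\mathfrak a^qI^{[q]}$ gives $x^2z\in I$. So $x^2\in T_{\mathfrak a}$.

Now take $I=(x^3,x^2y)R$. Since $\mathfrak a^q\subseteq(x^q,y^q)S$ and $x^2S\subseteq R$, we have $x^2\cdot x^{2q}\mathfrak a^q\subseteq I^{[q]}$. So $x^2\in I^{*\mathfrak a}$. But $x^4\notin I$, because $R_1=0$. Hence $x^2\notin\tau(\mathfrak a)$.

## References

[GMT] K. Goel, K. Maddox, W. D. Taylor, *New versions of Frobenius and integral closure of ideals*, arXiv:2410.10990.

[HT] N. Hara, S. Takagi, *On a generalization of test ideals*, Nagoya Math. J. **175** (2004), 59–74.

[HY] N. Hara, K. Yoshida, *A generalization of tight closure and multiplier ideals*, Trans. Amer. Math. Soc. **355** (2003), 3143–3174.

[Ho] M. Hochster, *Cyclic purity versus purity in excellent Noetherian rings*, Trans. Amer. Math. Soc. **231** (1977), 463–488.

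[HH1] M. Hochster, C. Huneke, *Tight closure and strong F-regularity*, Mém. Soc. Math. France **38** (1989), 119–133.

[HH2] M. Hochster, C. Huneke, *Tight closure, invariant theory, and the Briançon–Skoda theorem*, J. Amer. Math. Soc. **3** (1990), 31–116.

[LS] G. Lyubeznik, K. E. Smith, *Strong and weak F-regularity are equivalent for graded rings*, Amer. J. Math. **121** (1999), 1279–1290.

[PR] F. Pérez, Rebecca R.G., *Characteristic-free test ideals*, arXiv:1907.02150.

[V] A. Vraciu, *A new version of $\mathfrak a$-tight closure*, Nagoya Math. J. **192** (2008), 1–25; arXiv:math/0703932.
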